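# Critical Behavior of Mean Field Sandpile Avalanches: Hysteresis, Slowing Down, and an Exact Reflection Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior of the Benza–Nori–Pla model of avalanches in a rotating drum, in the limit where the slope changes slowly. Static hysteresis occurs on one side of an explicit curve in the friction parameters and is absent on the other, and we compute its width. The slowing-down exponent is exactly $1/3$, but the duration does not diverge: the power law crosses over to the square root of a logarithm and then saturates. With noise, the limiting distribution of durations has an exponential tail. At every scaled noise strength, its decay rate obeys an exact reflection identity that links long avalanches below the transition to the lifetime of continuous flow above it.

*Introduction.—* Grains in a slowly turning drum slide in separate avalanches, and at higher angular velocity $\omega$ they flow without stopping. Rajchenbach [1] found the change between these regimes to be hysteretic. Benza, Nori and Pla (BNP) [2] described it by two equations, for the mean velocity $v$ and the slope $\theta$. From numerical solutions at one set of friction parameters they reported $(i)$ a hysteresis loop $\omega_-<\omega<\omega_+$, $(ii)$ a divergence $\tau_D\sim(\omega_+-\omega)^{-p}$, with $p\simeq0.34$, of the last stage of an avalanche, and $(iii)$ a power-law distribution of $\tau_D$ under noise. Later studies examined the transition through experiments and other stochastic models [3–5].

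The closest analytical work concerns slow–fast oscillators. The Airy delay at a fold is classical [6]. So are the orbits, called canards, that follow an unstable branch [7], and their relation to the Hopf bifurcation [8,9]. Ref. [10] gives recent asymptotics of the period. Elmer [11] located the end of stick–slip motion of a spring and block by a backward orbit, a device we also use. For the noisy FitzHugh–Nagumo model, which has the same local form as the drum, Berglund and Landon [12], building on Ref. [13], proved that the number of oscillations before escape is asymptotically geometric. They bounded its decay rate at weak noise and approximated it otherwise.

Here we settle $(i)$–$(iii)$ in the slow limit. For $(i)$ we prove that the avalanche threshold is unique and find a sharp criterion for hysteresis. For $(ii)$ we obtain the duration throughout the approach to threshold, joining the Airy and canard regimes. For $(iii)$ we prove an exact identity for the decay rate, Eq. (18). To our knowledge this identity is new for the underlying normal form as well as for the drum.

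*Dissipation.—* BNP use the friction law of Jaeger et al. [14]. It can be written as $\mu(I)\cos\theta$, with

$$
\mu(I)=\beta I^2+\frac{\alpha}{1+\alpha_1I^2},\qquad I=\frac{v}{\sqrt{\cos\theta}} .
$$

Put $c=\alpha\alpha_1/\beta$ and $q=\sqrt c$. We assume $1<c\le52$; BNP took $c=4$. The function $\mu$ has a single minimum, marked by the subscript $r$, where

$$
I_r^2=\frac{q-1}{\alpha_1},\quad \mu_r=\frac{\alpha(2q-1)}{q^2},\quad \mu_r''=\frac{8\alpha\alpha_1(q-1)}{q^3},\quad \frac{\mu_r'''}{\mu_r''}=\frac{3(2-q)}{qI_r}. \tag{1}
$$

The angle of repose is $\theta_r=\arctan\mu_r$ and the maximum angle of stability is $\theta_m=\arctan\alpha$. We set $v_r=I_r\sqrt{\cos\theta_r}$, $\Omega_r=v_r\mu_r$ and $\xi=v-v_r$.

*Dynamics.—* With $\Omega=\omega/\rho$ and $G=v\tan\theta$, the model reads

$$
\dot v=f(v,\theta)\equiv\sin\theta-\mu(I)\cos\theta,\qquad \dot\theta=\rho(\Omega-G)+\eta(t). \tag{2}
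$$

Here $\langle\eta(t)\eta(t')\rangle=D_0\delta(t-t')$, and the small parameter $\rho$ is inversely proportional to the length of the free surface. At $v=0$ the pile sticks until $\theta=\theta_m$, so every noiseless avalanche starts at $B=(0,\theta_m)$. We define $\tau_D$ as the time from the first downward crossing of $v=v_r$ to arrest.

Below, $k$ and $K$ are positive constants independent of $\rho$ and $\Omega$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to such constants.

We have $f_\theta=\cos\theta+(\mu-I\mu'/2)\sin\theta>0$. Along the nullcline $f=0$, where $\tan\theta=\mu(I)$,

$$
\frac{d\ln v}{d\ln I}=1-\frac{I\mu'}{2\mu}\sin^2\theta>0,\qquad \frac{d\ln G}{d\ln I}=1+\frac{I\mu'}{2\mu}(1+\cos^2\theta)>0 .
$$

The last inequality follows from $\mu+I\mu'>0$, which holds for $c<\min_{z>1}3z(1+z)^2/(z-1)=52.9\ldots$

The nullcline is therefore a graph $\theta=\Theta(v)$. It falls from $B$ to a minimum at $v_r$ and regains the height $\theta_m$ at some $v_m$. The flux $Q(v)=v\tan\Theta(v)$ is increasing, so the steady flow $Q(v)=\Omega$ is unique. Define

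$$
a=f_\theta(v,\Theta),\qquad b=-f_v(v,\Theta)=a\Theta',\qquad S=\frac{Q-\Omega_r}{\Theta'} .
$$

The function $S$ is smooth and positive for $v>0$. At $v_r$ one has $a=1/\cos\theta_r$, $b'=\mu_r''$ and $S/a=\mu_r/\mu_r''$. The natural scales near the minimum are

$$
t_0=\Big(\frac{\cos\theta_r}{\rho\mu_r}\Big)^{1/2},\qquad v_0=\frac{2}{\mu_r''t_0},\qquad \theta_0=\frac{2\rho\mu_r}{\mu_r''}. \tag{3}
$$

Fix $v_2\in(v_r,v_m)$. Throughout, $\Omega$ ranges over a compact subinterval of $(0,Q(v_2))$ with $\Omega_r$ in its interior. We take $D_0=0$ until the section on statistics.

Below the nullcline, use the deceleration $U=-f=\rho u$ as a function of $v$. It obeys

$$
\frac{dU}{dv}=-f_v-\frac{\rho f_\theta(G-\Omega)}{U}=b-\frac{\rho a(Q-\Omega)}{U}+O(U+\rho). \tag{4}
$$

When $u\asymp1$, the remainder is $\rho$ times a smooth function of $(v,u,\Omega,\rho)$. The difference $d=u-\tilde u$ of two such solutions, with drives $\Omega$ and $\tilde\Omega$, then satisfies

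$$
\rho d'=\Big[\frac{a(Q-\tilde\Omega)}{u\tilde u}+O(\rho)\Big]d+(\Omega-\tilde\Omega)\Big[\frac au+O(\rho)\Big]. \tag{5}
$$

We use the Tikhonov–Fenichel theorem [15]: orbits in the basin of a compact, normally attracting piece of the nullcline approach, exponentially fast, an invariant curve with a regular expansion in $\rho$. On that curve $u=(Q-\Omega)/\Theta'+O(\rho)$.

The basic fact is that the decelerating parts of avalanches are ordered:

$$
\Omega<\tilde\Omega\ \Longrightarrow\ d(v_2)\asymp\tilde\Omega-\Omega,\quad\text{and}\quad u>\tilde u\ \text{ for } v\le v_2\ \text{ as long as }\tilde u>0. \tag{6}
$$

To prove this, note that on leaving $B$ one has $\dot\theta\asymp\rho$ and $\dot v\gtrsim\theta-\theta_m$. The orbit thus exits a fixed neighborhood of $B$ in time $O(\rho^{-1/2})$. It then joins the attracting branch near $v_m$ and descends to any fixed $v_1\in(v_2,v_m)$ within a time $K(v_m-v_1)/\rho$. For small $\rho$, Gronwall's inequality gives

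$$
|d(v_1)|\le|\Omega-\tilde\Omega|\,e^{K'(v_m-v_1)/\rho}.
$$

Integrating (5) down to $v_2$ multiplies this by at most $e^{-k(v_1-v_2)/\rho}$, while the forcing contributes a term $\asymp\tilde\Omega-\Omega$. Taking $v_1$ close to $v_m$ proves the first claim. The order persists as $v$ decreases, because the exact right side of (4) increases with $\Omega$.

*Hysteresis.—* **Result 1.** *For small $\rho$ there are thresholds $\omega_\pm$ with the following properties. The avalanche from $B$ returns to $v=0$ if and only if $\omega\le\omega_+$. Steady flow is stable for $\omega>\omega_-$ and unstable for $\omega<\omega_-$. Moreover,*

$$
\omega_-=\rho\Omega_r-\frac{\rho^2\Omega_r}{\mu_r''\cos^2\theta_r}+O(\rho^3),\qquad
\omega_+-\omega_-=\frac{\mu_r^2\,\Delta\,\rho^2}{2qI_r(\mu_r'')^2\cos^{3/2}\theta_r}+O(\rho^3), \tag{7}
$$

*where*

$$
\Delta=\frac{4(q-1)^2(1+\cos^2\theta_r)}{2q-1}-3(2-q). \tag{8}
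$$

Thus avalanches and stable steady flow coexist if $\Delta>0$, and never do if $\Delta<0$. For every $\alpha$, the first case holds when $c\ge2.96$ and the second when $c\le2.50$.

To derive this, write (4) as $u\,d\theta/dv=G-\Omega$. Try $\bar u=S+\rho u_1$ and $\bar\Omega=\Omega_r+\rho\Omega_1$, so that $\theta=\Theta-\rho S/a+O(\rho^2)$. The terms of order $\rho$ give

$$
u_1\Theta'=S(S/a)'-G_\theta S/a-\Omega_1 .
$$

The function $u_1$ is smooth through $v_r$ precisely when

$$
\Omega_1=\big[S(S/a)'-G_\theta S/a\big]_{v_r}. \tag{9}
$$

This is the usual canard coefficient [9]. With it, $\bar u$ solves (4) up to $O(\rho^2)$ on compact subsets of $(0,v_m)$.

Let $\Omega=\bar\Omega+\nu$ with $|\nu|\le\rho$. Compare the avalanche with $\bar u$ by means of (5), which now has an additional forcing $O(\rho^2)$. While $S/2\le u\le2S$, the coefficient of $d$ is $bS/(u\bar u)+O(\rho)$, and $b/\xi\asymp1$. Up to constant factors, the propagator from $\xi'$ toward $\xi$ therefore lies between $e^{-K(\xi'^2-\xi^2)/\rho}$ and $e^{-k(\xi'^2-\xi^2)/\rho}$. It follows that $d=O(\sqrt\rho)$, so $u$ stays in this band, and that

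$$
u(v_r)-\bar u(v_r)=-\kappa\,\nu\rho^{-1/2}+O(\rho^{3/2}),\qquad\kappa\asymp1. \tag{10}
$$

Next follow the orbit through $B$ backward in time, without the sticking rule. It enters $v>0$ below the nullcline, with $\theta$ falling at a rate $\asymp\rho$. In reversed time the branch $v<v_r$ is attracting. The same argument then gives (10) for this orbit, with the sign of the first term reversed.

By continuity, the two orbits meet for some $\nu=O(\rho^2)$. Call this drive $\Omega_+=\omega_+/\rho$, and let $u_*$ describe the resulting loop through $B$. We have shown that $u_*=S+o(1)$ locally uniformly on $(0,v_2]$.

If $\Omega<\Omega_+$, then (6) gives $u>u_*$ and the avalanche stops. If $\Omega>\Omega_+$, then $u<u_*$. Such an orbit cannot end at $B$, since arrival at $B$ requires $U^2\simeq2a(0)\rho\Omega v$, which grows with $\Omega$. It therefore tends to the steady state, or crosses the nullcline upward at a point $P$ with $v>0$. In the latter case the orbit and the nullcline arc $BP$ enclose a region that the flow enters across $BP$. In both cases the flow never stops, so $\omega_+$ is the unique threshold.

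At the steady state the Jacobian has determinant $\rho aQ'>0$ and trace $-b-\rho G_\theta$. The trace changes sign once, at

$$
\Omega=\Omega_r-\rho\,[G_\theta S/a]_{v_r}+O(\rho^2).
$$

This gives $\omega_-$, and (9) gives $\omega_+-\omega_-=\rho^2[S(S/a)']_{v_r}+O(\rho^3)$. Finally, $S/a=(Q-\Omega_r)/(\mu'\sqrt{\cos\theta})$ and $Q=I\mu\sqrt{\cos\theta}$. By (1),

$$
\frac{d\ln(S/a)}{dI}\Big|_{I_r}=\frac{I_r\mu_r''(1+\cos^2\theta_r)}{4\mu_r}-\frac{\mu_r'''}{2\mu_r''}=\frac{\Delta}{2qI_r}.
$$

Since $dv/dI=\sqrt{\cos\theta_r}$ there, (7) follows. ∎

If $\Delta<0$, a third regime occupies $\omega_+<\omega<\omega_-$. The orbit is trapped and the only steady state is a source. By the Poincaré–Bendixson theorem, the flow settles into an oscillation that never stops.

*Critical Slowing Down.—* Measure the distance to threshold by

$$
\lambda=(\omega_+-\omega)\,t_0/\theta_0 .
$$

For $\lambda>0$ define

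$$
T(\lambda)=\int_{-\infty}^0\frac{dx}{Y(x)},\qquad \frac{dY}{dx}=2x-\frac{\lambda+x}{Y}, \tag{11}
$$

where $Y$ is the unique positive solution that is bounded as $x\to+\infty$. Also put $J(v)=\int_v^{v_r}|b|\,S^{-1}dv$.

**Result 2.** *The duration $\tau_D$ increases strictly with $\omega\le\omega_+$. Let $\rho\to0$, with $\lambda$ allowed to depend on $\rho$.*

*(a) If $\rho\ln(1+1/\lambda)\to0$, then $\tau_D/[t_0T(\lambda)]\to1$. Furthermore,*

$$
T(\lambda)\simeq1.3193\ldots\,\lambda^{-1/3}\quad(\lambda\to\infty),\qquad T(\lambda)\simeq\sqrt{2\ln(1/\lambda)}\quad(\lambda\to0). \tag{12}
$$

*The constant is the distance between the first zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$.*

*(b) If $\rho\ln(1/\lambda)\to\ell\in(0,\infty]$, then*

$$
\rho\,\tau_D\to\int_{v_\ell}^{v_r}\frac{dv}{S(v)},\qquad J(v_\ell)=\min\{\ell,J(0)\}. \tag{13}
$$

*In particular, the longest duration is finite: $\tau_D(\omega_+)\simeq\rho^{-1}\int_0^{v_r}dv/S$.*

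For $\omega_+-\omega\gg\rho^{3/2}$, part (a) reads

$$
\tau_D\simeq1.3193\,\Big[\frac{2\cos\theta_r}{\mu_r''\,(\omega_+-\omega)}\Big]^{1/3}.
$$

We first bound the time left once an orbit has departed from the loop. Suppose that $u\ge(1+\epsilon)S$ at $\xi=-\zeta$, where $\zeta\gtrsim\sqrt\rho$ and $v_r-\zeta\ge2v_3$ for some fixed $v_3>0$. Let $U_1$ be the value of $U$ there. The gap $\Theta-\theta$ is $\asymp U$. Since $\Omega\le\Omega_r+O(\rho)$,

$$
-\frac{d}{dv}(\Theta-\theta)=|\Theta'|-\frac{\Omega-G}{u}\ge|\Theta'|\Big(1-\frac Su\Big)-O(\rho).
$$

For $v\ge v_3$ and $u\ge(1+\epsilon)S$, the right side is $\gtrsim|\xi|$. Along the curve $u=(1+\epsilon)S$ the gap has slope only $O(\rho)$, so the orbit cannot recross that curve. Hence $U\gtrsim U_1+\xi^2-\zeta^2$ down to $v_3$, after which arrest takes a time $O(1)$. Integrating $dv/U$ gives, with constants depending on $\epsilon$ and $v_3$,

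$$
\text{remaining time}\lesssim\zeta^{-1}\ln(2+\zeta^2/U_1). \tag{14}
$$

By passing to subsequences, it now suffices to treat two cases.

Suppose first that $\lambda$ has a limit in $(0,\infty]$. Put

$$
n=(1+\lambda)^{1/3},\qquad \xi_0=nv_0,\qquad \delta=\Omega_+-\Omega\asymp\lambda\sqrt\rho,\qquad \Phi=\rho(1+\delta/\xi).
$$

For $\xi_0\le\xi\le v_2-v_r$ we have $b\asymp\xi$, $Q-\Omega\asymp\xi+\delta$, $\Phi\ll\xi$ and $|\Phi'|\lesssim\xi$. By (4), $U'>K\Phi'$ on the curve $U=K\Phi$ if $K$ is large. Likewise $U'<k\Phi'$ on $U=k\Phi$ if $k$ is small. These curves confine the orbit as $v$ decreases, so $U\asymp\Phi$.

In the variables $X=\xi/\xi_0$ and $Y=Ut_0/(n^2v_0)$, this says that $1/X\lesssim Y\lesssim1$ for $X\ge1$. Every subsequential limit of $Y$ is thus a positive solution, bounded at $+\infty$, of

$$
Y'=2X-\frac{A_0+A_1X}{Y},\qquad A_0=\lim\frac{\lambda}{n^3}>0,\quad A_1=\lim\frac1{n^2}. \tag{15}
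$$

There is only one such solution. The difference of two has logarithmic derivative $(A_0+A_1X)/(Y\tilde Y)\ge k$ at large $X$, and would be unbounded.

The quantity $Z=Y-A_1/2$ is nonnegative for $X\ge1$, because $u>u_*$. It satisfies $Z'=(2XZ-A_0)/Y$, so it stays positive as $X$ decreases. For $X<0$ it grows without bound, and hence $Y\simeq X^2$ as $X\to-\infty$. The rescaled orbit converges to this solution on compact intervals. By (14), the time spent beyond $X=-M$ is $O(t_0/(nM))$. Letting $M\to\infty$, we obtain

$$
n\tau_D/t_0\to\int_{-\infty}^0dX/Y .
$$

If the limit of $\lambda$ is finite, (15) is a rescaling of (11). If it is infinite, then $A_0=1$ and $A_1=0$. With $dX/ds=-Y$, the bounded solution is then $X=\frac{d}{ds}\ln\mathrm{Ai}(-s)$. It vanishes at $s=1.01879\ldots$ and diverges at $s=2.33810\ldots$, which gives the $1/3$ law.

Suppose next that $\lambda\to0$ and $\rho\ln(1/\lambda)\to\ell\in[0,J(0))$. Apply (5) to $d=u-u_*$. By (6) and the Gaussian bounds used for (10), $d(v_r)\asymp\delta/\sqrt\rho\asymp\lambda$. For $v<v_r$, as long as $d\le\epsilon S$, variation of constants gives

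$$
d\asymp\lambda\exp\big\{[1+O(\epsilon)+o(1)]\,J(v)/\rho\big\}.
$$

Thus $d$ first equals $\epsilon S$ at a point $v_r-\zeta$ where

$$
J=[1+O(\epsilon)+o(1)]\,\rho\ln(1/\lambda).
$$

In particular $\zeta\gg\sqrt\rho$. Up to that point $U=\rho S\,[1+O(\epsilon)+o(1)]$, and by (14) the time left afterward is $o(\zeta/\rho)$. Letting $\epsilon\to0$ proves (13) for $0<\ell<J(0)$. For $\ell=0$, the relations $J\simeq\mu_r''\zeta^2/[2S(v_r)]$ and $\rho\mu_r''S(v_r)=t_0^{-2}$ give $\tau_D\simeq t_0\sqrt{2\ln(1/\lambda)}$.

On the loop itself, the part $v<v_3$ takes a time $O(1+v_3^2/\rho)$, since there $\dot\theta\asymp\rho$ and $\theta$ changes by $O(v_3^2+\rho)$. Together with $u_*\to S$, this gives $\tau_D(\omega_+)$. Monotonicity follows from (6), and it extends (13) to $\ell\ge J(0)$.

Finally, along any sequence $\lambda_j$ we may choose $\rho_j$ so small that $\tau_D/[t_0T(\lambda_j)]\to1$. The limits just proved then show that $T$ is continuous and satisfies (12). This completes (a). ∎

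*Statistics of the Durations.—* Now fix any real $\lambda$ and any $\sigma>0$, and set

$$
\omega=\omega_+-\lambda\theta_0/t_0,\qquad D_0=\sigma^2\theta_0^2/t_0 .
$$

In the variables $x=\xi/v_0$, $y=(\theta-\theta_r)/\theta_0$ and $s=t/t_0$, the coefficients of (2) converge locally to those of

$$
dx=(y-x^2)\,ds,\qquad dy=-(\lambda+x)\,ds+\sigma\,dW, \tag{16}
$$

where $W$ is a Brownian motion. We start a developed avalanche at $(v_m,\theta_m)$. We also stop it if $\theta$ leaves a fixed compact neighborhood of $[\theta_r,\theta_m]$ in $(0,\pi/2)$; this convention does not affect the limit.

**Result 3.** *There is a rate $\Gamma(\lambda)=\Gamma(\lambda;\sigma)\in(0,\infty)$ such that*

$$
\lim_{s\to\infty}\frac1s\ln\,\limsup_{\rho\to0}\,\Pr(\tau_D>t_0s)=-\Gamma(\lambda), \tag{17}
$$

*and the same holds with $\liminf$. For all $\lambda$ and $\sigma$,*

$$
\boxed{\ \Gamma(\lambda)-\Gamma(2\sigma^2-\lambda)=2(\lambda-\sigma^2).\ } \tag{18}
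$$

*The function $\Gamma(\lambda)-\lambda^2/(2\sigma^2)$ is concave and symmetric about $\lambda=\sigma^2$. For fixed $\lambda>0$ and $\sigma\to0$,*

$$
\Gamma(\lambda)=2(\lambda-\sigma^2)+O(e^{-k/\sigma^2}). \tag{19}
$$

The weak-noise series for the rate therefore ends after its first correction. In the original units, the two surviving terms are $2(\omega_+-\omega)/\theta_0-2D_0/\theta_0^2$.

We first treat (16), with generator $L$ and explosion time $\tau$, and then return to the drum. Write $\mathbf z=(x,y)$.

*Step 1: time reversal.* For a fixed path $W$, the flow over a time $s$ is a diffeomorphism $\mathbf z\mapsto\mathbf z'$ from the open set of surviving initial points onto its image. By the equation for $y$, its Jacobian is

$$
\exp\Big(-2\int_0^sx\Big)=\exp\big[2(y'-y)+2\lambda s-2\sigma W_s\big].
$$

The reflected and reversed path $h\mapsto(-x_{s-h},y_{s-h})$ solves (16) with $-\lambda$ in place of $\lambda$, driven by the Brownian motion $\tilde W_h=W_{s-h}-W_s$. The Jacobian formula becomes

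$$
e^{-2y}d\mathbf z=e^{-2(\lambda-\sigma^2)s}\;e^{-2\sigma\tilde W_s-2\sigma^2s}\;e^{-2y'}d\mathbf z' .
$$

By the Cameron–Martin formula, the middle factor gives $\tilde W$ the drift $-2\sigma$. This changes $-\lambda$ into $2\sigma^2-\lambda$. Averaging over the noise yields, for the transition density of surviving paths,

$$
e^{-2y}\,p^{\lambda}_s(x,y;x',y')=e^{-2(\lambda-\sigma^2)s}\,e^{-2y'}\,p_s^{2\sigma^2-\lambda}(-x',y';-x,y). \tag{20}
$$

Comparing a path with its reversal is the method behind fluctuation theorems [16], and Ref. [17] uses a similar reflection of a noisy Riccati equation. The special feature of (16) is that reversal only shifts the drive. The argument is unchanged if independent white noise is added to $x$, so (20) also holds for the leading normal form in Ref. [12].

*Step 2: the rate.* The noise direction $\partial_y$ and its bracket $\partial_x$ with the drift span the plane. Under this condition, $L$ plus any constant is hypoelliptic, and the diffusion killed at explosion has a smooth density [18].

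Any two points can be joined in any time by a smooth control: choose $x(\cdot)$ with the required end values of $x$ and $\dot x=y-x^2$, and read off $y$ and $W$. So $p_s(\mathbf z,\cdot)$ is positive on a dense open set. By (20), the same is true of $p_s(\cdot,\mathbf z')$. The Chapman–Kolmogorov equation then gives $p_s>0$ everywhere.

For a closed disk $\mathcal K$ centered at the origin, let

$$
\Pi(s)=\int_{\mathcal K}\!\int_{\mathcal K}e^{-2y}\,p_s(\mathbf z,\mathbf z')\,d\mathbf z\,d\mathbf z' .
$$

Positivity gives $\Pi(s+s'+1)\ge k\,\Pi(s)\Pi(s')$. Hence $\Gamma=-\lim s^{-1}\ln\Pi(s)$ exists in $[0,\infty)$. Adding a unit time step at each end shows that $\Gamma$ does not depend on the disk. Adding one at the start shows that

$$
\Pr\nolimits_{\mathbf z}(\tau>s+1)\gtrsim\Pi(s),\quad\text{locally uniformly in }\mathbf z. \tag{21}
$$

Integrating (20) over $\mathcal K\times\mathcal K$ proves (18).

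By Cameron–Martin, $e^{\lambda^2s/(2\sigma^2)}\Pi(s)$ is the integral of $e^{-\lambda W_s/\sigma}$ against a measure independent of $\lambda$. Its logarithm is therefore convex in $\lambda$, which proves the concavity. The symmetry is a restatement of (18).

*Step 3: distant excursions.* We must show that paths far from the origin cannot produce a slower decay. For each $\gamma>0$ we construct a smooth $V\ge k$, bounded on the half line $\{x=0,\ y\le0\}$, such that

$$
(L+\gamma)V\le0\quad\text{outside a disk}. \tag{22}
$$

Let $g(N)$ be the mean of $|N+\mathcal N|^{-1/2}$ over a standard normal variable $\mathcal N$. The heat equation and scaling give $g''+Ng'+g/2=0$. Also $g\asymp(1+|N|)^{-1/2}$ and $|g^{(j)}|\lesssim g/(1+|N|)^j$. Choose a smooth positive $r(y)$, constant for $y\le0$ and equal to $\sqrt{y+1/2}$ for $y\ge1$. Put

$$
N=\frac4\sigma r^{3/2}(x+r),\qquad \varphi=e^{y/2}r^{3/4},\qquad m=1+\frac{3r'}{2r},\qquad V_2=\varphi\,g(N).
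$$

Direct differentiation and the equation for $g$ give

$$
\varphi^{-1}\big[(y-x^2)\partial_x-x\partial_y\big]V_2=mx\,g''+(r-r')Ng'+\frac4\sigma r^{3/2}(y-r^2+rr')\,g' .
$$

Since $x=-r+\sigma N/(4r^{3/2})$, the first term is $-rg''+O(g)$, uniformly in $x$. For $y\ge1$ the last term vanishes and $\partial_yN=(m-1)N+2\sqrt r/\sigma$, so that

$$
\varphi^{-1}\Big[-\lambda\partial_y+\frac{\sigma^2}2\partial_y^2\Big]V_2=2rg''+O(\sqrt r)\,g .
$$

Adding the two expressions, and using $r\asymp1$ when $y\le1$, we find

$$
LV_2=\big[-r/2+O(\sqrt r)\big]V_2\quad(y\ge1),\qquad LV_2=O(1+|y|)\,V_2\quad(y\le1).
$$

In particular, the positive part of $(L+\gamma)V_2$ tends to zero at infinity.

Now let $V_1=\exp[(4\gamma+4)\arctan x]$. Far from the origin there are two regions. Where $y\le x^2/2$, we have $(y-x^2)/(1+x^2)\le-1/4$, so $(L+\gamma)V_1\le-V_1\le-k$. Where $y>x^2/2$, we have $(L+\gamma)V_1=O(y)$, while $(L+\gamma)V_2\le-ke^{y/2}$. Thus $V=V_1+V_2$ satisfies (22).

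Take $0<\gamma<\Gamma$ and a smooth, compactly supported $\chi\ge0$ with $(L+\gamma)V\le\chi$. By the definition of $\Gamma$,

$$
H(\mathbf z)=\int_0^\infty e^{\gamma s}\int p_s(\mathbf z,\mathbf z')\,\chi(\mathbf z')\,d\mathbf z'\,ds
$$

is locally integrable. It solves $(L+\gamma)H=-\chi$ as a distribution, so it has a smooth nonnegative version. Then $e^{\gamma s}(V+H)$, set to zero after explosion, is a supermartingale. This bounds the survival probability by $Ke^{-\gamma s}$ for starting points in the disk. Using (22) until the disk is first reached, we obtain

$$
\Pr\nolimits_{\mathbf z}(\tau>s)\lesssim V(\mathbf z)\,e^{-\gamma s}\quad\text{for all }\mathbf z. \tag{23}
$$

*Step 4: arrest.* In the drum, $f(v,\theta_r)\asymp-\xi^2$, $f_\theta\asymp1$ and $G-\Omega_r=\xi\tan\theta+v_r(\tan\theta-\mu_r)$. Its scaled equations therefore have the global form

$$
dx=(k_1y-k_2x^2)\,ds,\qquad dy=-\big[\lambda+o(1)+k_3x+k_4\sqrt\rho\,y\big]ds+\sigma\,dW, \tag{24}
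$$

with variable coefficients $k_i\asymp1$. Equation (16) also has this form, with $\rho=0$.

Suppose that $x=-M$ and $y\le M^{3/2}$ at a stopping time, with $M$ large. With probability tending to one as $M\to\infty$, $\sigma W$ varies by at most $M$ during the next unit of time. As long as $k_1y\le k_2x^2/2$, we have $dx/ds\le-kx^2$, and so $\int|x|\,ds\lesssim\ln(|x|/M)$. Consequently

$$
y\le M^{3/2}+O(M+\ln|x|)\ll x^2,
$$

and the condition persists. Arrest, or explosion, then follows within a time $O(1/M)$.

This also shows that $\Gamma>0$. Take $\gamma=1$ in (22). From the disk, explosion within unit time has probability bounded below, by positivity of $p_s$ and the estimate just made. By (22), the further time until explosion or return to the disk has a uniformly bounded exponential moment. The number of such attempts has a geometric tail, so $\tau$ has an exponential moment. Equation (21) now gives $\Gamma>0$.

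*Step 5: return to the drum.* It remains to control the point at which the avalanche reaches $x=0$. Let $L_\rho$ be the generator of (24). On $x\ge0$, $y\ge y_1$ define

$$
F_1=e^{-(y+e^{-x})/2},\qquad F_2=(1+x)^je^{-y}.
$$

The drift of $y+e^{-x}$ is at most $K-k(x+ye^{-x})\le K-k\ln y$. For a large fixed $y_1$, it follows that $L_\rho F_1\ge F_1$ and $L_\rho(1/F_1)\le0$. The second inequality shows that, with probability tending to one, $y$ falls to $y_1$ before $\theta$ reaches its upper cutoff. During this descent $x$ stays positive.

For a large fixed $j$, we have $L_\rho F_2\le(Ky-x)F_2\lesssim F_1$. Thus $F_2-K'F_1$ is a supermartingale for some $K'$. Since $F_1\le1$ and the initial value of $F_2$ tends to zero, the mean of $x^j$ on arrival at $y=y_1$ is bounded uniformly in $\rho$.

From that point, drive (24) and (16) with the same noise. The paths converge as long as the limit path remains bounded. By (16), a path with $x$ bounded below cannot explode. So the limit path passes every level $x=-M$ before the finite time $\tau$, with $y\le O(M)$ there.

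The value of $y$ at the first crossing of $x=0$ is therefore tight, and it is nonpositive. By Step 4 and the strong Markov property, every subsequential limit of $\tau_D/t_0$ is the explosion time of (16) from a random point of $\{x=0,\ y\le0\}$. On this half line (23) is uniform, while tightness makes (21) applicable. Together they prove (17).

Finally, fix $\lambda>0$. With parameter $-\lambda$ and no noise, (16) has a stable equilibrium at $(\lambda,\lambda^2)$, with trace $-2\lambda$ and determinant $1$. Some fixed time step maps a small closed disk about it into its interior. For parameter $2\sigma^2-\lambda$ and small $\sigma$, this remains true unless $\sigma W$ exceeds a fixed small size during the step. That event has probability $O(e^{-k/\sigma^2})$. Hence $\Gamma(2\sigma^2-\lambda)=O(e^{-k/\sigma^2})$, and (18) gives (19). ∎

*Comparison with the Numerical Results of BNP.—* We evaluate the leading terms at their values $\alpha=1$, $\alpha_1=2$, $\beta=1/2$ and $\rho=10^{-3}$.

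Here $\Delta=2.19>0$. Equation (7) gives $\omega_-\approx4.740\times10^{-4}$ and a static width $0.152\rho^2\approx1.5\times10^{-7}$. Their loop, measured while $\omega$ was ramped, has width $10^{-5}$. This suggests that most of it is due to the ramp. Their fitted exponent $0.34$ is close to the exact intermediate exponent $1/3$.

Their Fig. 4(b) uses $\omega=4.6\times10^{-4}$ and $D_0=10^{-8}$, which give $t_0\approx33$, $\lambda\approx0.61$ and $\sigma^2\approx0.58$. The noise is thus not weak on the critical scale, and the run lies almost at the symmetric point of (18). Concavity and symmetry imply

$$
\Gamma(\lambda)\ge\Gamma(0)+\frac{\lambda^2}{2\sigma^2},\qquad 0\le\lambda\le2\sigma^2 .
$$

The limiting distribution for these parameters therefore has an exponential cutoff time $t_0/\Gamma$ of at most about $100$.

*Limitations.—* The results for the drum are asymptotic in $\rho$, and we have not bounded the errors at $\rho=10^{-3}$. In (17) the limit $\rho\to0$ is taken before the long-time limit. Equation (18) relates two rates exactly, but does not give $\Gamma$ in closed form. Ramps in $\omega$ are not treated, nor are values $c>52$, for which further steady states can appear. All statements concern the mean-field equations, which omit spatial variations of the slope.

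*Conclusions.—* In the BNP model, static hysteresis is decided by the sign of (8), and its relative width is of order $\rho$. The critical slowing down has exponent $1/3$ only outside a window of width $\rho^{3/2}$, and the duration remains finite at threshold. With noise in this window, the limiting distribution has an exponential tail, whose rates on the two sides of the transition determine each other through (18). Since (16) depends only on the presence of a quadratic minimum in the friction, this relation could be tested in drums with a slowly varying slope that switch spontaneously between the two regimes, as in Ref. [4].
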